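\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\O{{\cal O}}
\def\LL{{\cal L}}
\def\x{\mathfrak{x}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\aa{\mathfrak{a}}
\def\ff{\mathbf{f}}
\def\GG{\mathbf{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\newenvironment{proof}{\smallskip\noindent{\bf Proof.~}}{\hfill\mbox{$\Box$}\bigskip}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\bf The canonical Frobenius structure of a Laurent polynomial and its order of determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Introduction}\end{center}

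Consider a Laurent polynomial $f$ on $U=(\C^{*})^{n}$ which is convenient and nondegenerate, with Jacobi algebra $A_{f}$ of dimension $\mu$. Douai and Sabbah [DoSa] put a Frobenius structure on the base of a universal unfolding of $f$. Their construction is transcendental and involves the choice of the unfolding. In [D], Douai uses a theorem of Hertling and Manin [HeMa] to obtain a Frobenius structure which is canonical and is {\em determined by algebraic initial conditions}, namely by the Frobenius type structure of a subdiagram deformation of $f$.

Douai has to assume that the subdiagram Laurent polynomials (those supported in the interior of the Newton polyhedron) generate $A_{f}$. A generation assumption is also made in [Sab, \S 4]. Douai's assumption fails whenever the origin is the only interior lattice point, as it is for the mirrors of toric Fano manifolds. Without it, the subdiagram initial conditions need not determine the Frobenius structure (Example \ref{ex:quadric}).

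We show here that no assumption is needed. For every $f$ there is a canonical Frobenius structure, and it is determined by finitely many Taylor coefficients of its potential. For each $n$ we find the optimal order of these coefficients.

The first step is to allow arbitrary deformations. M. Saito's solution of the Birkhoff problem for $f$ gives a formal Frobenius type structure for every deformation $F(u,x)$ of $f$, subdiagram or not (section 2). As in [D], the primitive form is always the one defined by $du/u$.\\

\noindent{\bf Theorem 1.} {\em Every convenient and nondegenerate Laurent polynomial $f$ has a holomorphic Frobenius structure $M_{f}$ on $(\C^{\mu},0)$ with the following properties.\\
$1)$ The Frobenius type structure of any deformation $F$ of $f$ is induced from $M_{f}$ by a unique map.\\
$2)$ If $f$ and the functions $\frac{\partial F}{\partial x_{i}}(\cdot,0)$ generate $A_{f}$, then $M_{f}$ is the only Frobenius structure which induces the Frobenius type structure of $F$.\\
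$3)$ $M_{f}$ is the structure of {\em [D]} whenever the latter is defined, and it is the structure of {\em [DoSa]} for every universal unfolding.}\\

\noindent This follows quickly by combining [DoSa] and [HeMa] with the perturbative description of Brieskorn lattices used in [Ba] and [LLS]. Our main result is the next one. Call a Frobenius structure {\em $k$-determined} if it is the only formal Frobenius structure with its metric, its unit, its Euler field and its Taylor coefficients of the potential in degrees $3,\dots,k$. In other words, the WDVV equations and homogeneity recover all the correlators from those with at most $k$ insertions.\\

\noindent{\bf Theorem 2.} {\em Put $k_{n}=\max(4,n+2)$.\\
$1)$ For every convenient and nondegenerate Laurent polynomial $f$ in $n$ variables, $M_{f}$ is $k_{n}$-determined. More precisely, it is $k_{c}$-determined if all the critical points of $f$ have corank at most $c$.\\
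$2)$ The order $k_{n}$ is optimal for every $n\geq 1$: for a suitable $f$, infinitely many pairwise non-isomorphic holomorphic Frobenius structures share with $M_{f}$ the metric, the unit, the Euler field and the $(k_{n}-1)$-jet of the potential.}\\

\noindent Nothing is assumed on the Frobenius structure which is compared with $M_{f}$: it need not be convergent, generically semisimple or of geometric origin. The proof of $1)$ applies to any solution of the Birkhoff problem, and also to the Frobenius structures of K. and M. Saito attached to an arbitrary isolated hypersurface singularity (Theorem \ref{th:det}).

Reconstruction from finitely many data is classical at a semisimple point [Du], including when critical values coincide (see [Co]). At a non-semisimple point, the closest result we know is that of He, Li, Shen and Webb [HLSW]. They reconstruct the potential of an invertible polynomial from its three- and four-point correlators, using the selection rules given by its diagonal symmetries. By $2)$, four-point correlators do not suffice in general once $n\geq 3$.

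Finally, we remove the condition $(GC)^{gl}$ from [D, Theorem 2].\\

\noindent{\bf Theorem 3.} {\em Let $F=f+\sum_{i=1}^{\nu}x_{i}g_{i}$, where $(g_{i})$ is a basis of the space of subdiagram Laurent polynomials. In suitable flat coordinates, the potential of $M_{f}$ belongs to $\C[t_{1},\dots,t_{\nu}][[t_{\nu+1},\dots,t_{\mu}]]$ and converges in a neighbourhood of $\C^{\nu}\times\{0\}$. There is a polynomial automorphism $\chi$ of $\C^{\nu}$ such that, for all $a\in\C^{\nu}$, the germ of this Frobenius manifold at $(\chi(a),0)$ is $M_{F(\cdot,a)}$.}\\

Sections 1 and 2 set up the formal theory. In section 3 we prove that a Frobenius structure which has the same jet as $M_{f}$ comes from the same singularities, and differs from $M_{f}$ by an automorphism of the Brieskorn lattice. In section 4, the heart of the paper, Hodge theory and a resolution of singularities are used to show that such an automorphism is trivial. Section 5 contains the examples giving optimality. The three theorems are proved in section 6.\\

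\noindent{\em Notations.} The ideal generated by the parameters $x=(x_{1},x_{2},\dots)$ is denoted by $\x$. For a vector space $G$, $G[[x]]$ is the space of formal series with coefficients in $G$. The variable $\theta$ is that of the Brieskorn lattice, as in [D]. All structures are formal unless they are said to be holomorphic.

\section{Formal Frobenius type structures}

\subsection{Definitions}

Fix a Frobenius type structure $(E,R_{0}^{o},R_{\infty},g)$ on a point. Thus $g$ is a nondegenerate symmetric form on the finite dimensional vector space $E$, $R_{0}^{o}$ is self-adjoint, and $R_{\infty}+R_{\infty}^{*}$ is a scalar. Fix also an eigenvector $\omega$ of $R_{\infty}$.

\begin{definition}
A {\em Frobenius type structure} with parameters $x$ is a self-adjoint element $B\in\End(E)[[x]]$ with $B(0)=0$ such that the endomorphisms
$$C_{i}=\frac{\partial B}{\partial x_{i}},\qquad R_{0}=R_{0}^{o}+B+[B,R_{\infty}]$$
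commute with each other. Its {\em primitive map} is $\chi(x)=B(x)\omega$. It is {\em generating} if $\omega$ is a cyclic vector for the algebra generated by $R_{0}^{o}$ and the $C_{i}(0)$.
\end{definition}

\noindent This is [D, Definition 1.1.1] written in a flat basis, the Higgs field being $-dB$. The commutation relations express the flatness of the connection on $E[[x,\theta]]$ given by
$$\theta\nabla_{i}=\theta\partial_{x_{i}}-C_{i},\qquad \theta^{2}\nabla_{\theta}=\theta^{2}\partial_{\theta}+R_{0}+\theta R_{\infty}.$$
Let $L\in\End(E)[\theta^{-1}][[x]]$ be the solution of
\begin{equation}\label{eq:L}
\theta\,dL=-L\,dB,\qquad L(0)=1.
\end{equation}
It transforms $\nabla_{i}$ into $\partial_{x_{i}}$, and $L=1-B/\theta+O(\theta^{-2})$. We put
$$\LL(B)=L\cdot E[[x,\theta]]\subset E((\theta))[[x]].$$

A {\em Frobenius structure} is a Frobenius type structure whose parameter $t$ runs over the formal neighbourhood of $0$ in $E$, and whose primitive map is the identity. This is the usual notion in flat coordinates. The product is $a\circ b=(\partial_{a}B)b$, the unit is $\omega$, the Euler field is $R_{0}\omega$, and $g(B\,\cdot,\cdot)$ is the Hessian of the potential. The Euler field and the product at $t=0$ determine $R_{0}^{o}$, and they determine $R_{\infty}$ up to an irrelevant scalar. Hence $B$ is $(m+2)$-determined, for $m\geq1$, if and only if every Frobenius structure $B'$ with $B'\equiv B$ mod $(t)^{m+1}$ is equal to $B$.

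\subsection{The uniqueness argument of Hertling and Manin}

\begin{lemma}[{[HeMa]}]\label{lem:HM}
Let $B(x,y)$ and $B'(x,y)$ be Frobenius type structures with the same primitive map. If $B(x,0)=B'(x,0)$ and this structure is generating, then $B=B'$.
\end{lemma}
\begin{proof}
Suppose that $B\equiv B'$ mod $(y)^{j}$, with $j\geq1$. Modulo $(y)^{j}$, the endomorphisms $\partial_{x_{i}}B$ and $R_{0}$ are the same for both structures. By Nakayama's lemma, $\omega$ is cyclic for the algebra they generate. Now $\partial_{y_{l}}(B-B')$ commutes with this algebra and kills $\omega$, so it vanishes mod $(y)^{j}$. Therefore $B\equiv B'$ mod $(y)^{j+1}$.
\end{proof}

\begin{corollary}\label{cor:HM}
Let $B$ and $B'$ be Frobenius structures and $\chi(x)$ a formal map to $(E,0)$. If $B\circ\chi=B'\circ\chi$ and this structure is generating, then $B=B'$.
\end{corollary}
\begin{proof}
Apply the lemma to $B(\chi(x)+y)$ and $B'(\chi(x)+y)$, with $y\in E$.
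\end{proof}

\section{Frobenius type structures and critical points}

\subsection{The Brieskorn lattice of a deformation}

Let $\O=\prod_{q}\O_{q}$ be a finite product of rings of formal power series in $n$ variables. Let $f\in\O$ have an isolated critical point at each $q$. We write $J$ for its Jacobian ideal, $A_{f}=\O/J$ and $\mu=\dim A_{f}$. For a Laurent polynomial, $\O$ is the completion of the ring of $U$ at the critical points.

A {\em deformation} of $f$ is an element $F\in\O[[x]]$ which reduces to $f$ at $x=0$. Its Brieskorn lattice is
$$H_{F}=\frac{\Omega^{n}[[x,\theta]]}{(\theta d-dF\wedge)\Omega^{n-1}[[x,\theta]]},\qquad
\theta\nabla_{i}=\theta\partial_{x_{i}}-\frac{\partial F}{\partial x_{i}},\quad \theta^{2}\nabla_{\theta}=\theta^{2}\partial_{\theta}+F,$$
where $d$ does not act on $x$ and $\theta$. We use the following classical facts (see [SaK], [Sai1], [LLS]).

The module $H_{F}$ is free of rank $\mu$ over $\C[[x,\theta]]$, and is a direct sum indexed by the points $q$. With its connection, it is compatible with base change and is invariant under the $\C[[x]]$-automorphisms of $\O[[x]]$. A sum of functions in separate variables gives a tensor product. Last, the higher residue pairing
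$$K:H_{F}\times H_{F}\rightarrow\theta^{n}\C[[x,\theta]]$$
is horizontal and perfect. It is linear in the first argument and semilinear for $\theta\mapsto-\theta$ in the second, and the summands of $H_{F}$ are mutually orthogonal.

Put $G_{0}=H_{f}=\bigoplus_{q}G_{0,q}$ and $G=G_{0}[\theta^{-1}]$. The map $[\eta]\mapsto[e^{(f-F)/\theta}\eta]$ transforms $\nabla_{i}$ into $\partial_{x_{i}}$, and identifies $H_{F}$ with a submodule
$$\LL_{F}\subset G[[x]].$$
A basis of $\LL_{F}$ is a basis of $G[[x]]$ over $\C((\theta))[[x]]$. Therefore
\begin{equation}\label{eq:sat}
\LL_{F}\cap\x^{j}G[[x]]=\x^{j}\LL_{F}.
\end{equation}

\subsection{The Frobenius structure of a solution of the Birkhoff problem}

\begin{definition}
An {\em admissible pair} $(E,\omega)$ consists of\\
$1)$ a subspace $E\subset G_{0}$ such that $G_{0}=E[[\theta]]$, on which $\theta^{2}\nabla_{\theta}=R_{0}^{o}+\theta R_{\infty}$ and $K=\theta^{n}g$ with $R_{0}^{o}$, $R_{\infty}$ and $g$ constant,\\
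$2)$ an eigenvector $\omega\in E$ of $R_{\infty}$ which generates the $A_{f}$-module $G_{0}/\theta G_{0}\simeq E$.
\end{definition}

\noindent For a convenient and nondegenerate Laurent polynomial, $G_{0}$ is the $\theta$-adic completion of the algebraic Brieskorn lattice, and $K$ is the microlocal Poincar\'e duality. M. Saito's solution of the Birkhoff problem, together with $\omega=[du/u]$, is an admissible pair ([DoSa], [D, \S 3.3]). We call it the {\em canonical pair}. For this pair, $E[\theta]$ is the algebraic Brieskorn lattice.

\begin{proposition}\label{prop:B}
Fix an admissible pair.\\
$1)$ For each deformation $F$ there is a unique Frobenius type structure $B_{F}$ such that $\LL(B_{F})=\LL_{F}$. It is compatible with base change. It is generating if $f$ and the $\frac{\partial F}{\partial x_{i}}(\cdot,0)$ generate $A_{f}$.\\
$2)$ There is a unique Frobenius structure $B$ such that $B_{F}=B\circ\chi_{F}$ for all $F$, where $\chi_{F}$ is the primitive map of $B_{F}$.
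\end{proposition}
\begin{proof}
$1)$ Write $\LL_{F}=Y\cdot E[[x,\theta]]$ with $Y(0)=1$. By induction on the degree in $x$, there is a unique factorization $Y=LY_{+}$ such that $Y_{+}$ has no negative power of $\theta$ and $L-1$ has only negative powers. Let $-B_{F}$ be the coefficient of $\theta^{-1}$ in $L$.

The module $\LL_{F}$ is stable under $\theta\partial_{x_{i}}$ and $\theta^{2}\nabla_{\theta}$, and $\theta^{-n}K$ has no pole on it. Hence the expressions
$$\theta L^{-1}dL,\qquad L^{-1}\big(\theta^{2}\partial_{\theta}L+(R_{0}^{o}+\theta R_{\infty})L\big),\qquad L(-\theta)^{*}L(\theta)$$
contain no negative power of $\theta$. They are therefore equal to
$$-dB_{F},\qquad R_{0}^{o}+B_{F}+[B_{F},R_{\infty}]+\theta R_{\infty},\qquad 1.$$
So $B_{F}$ is a Frobenius type structure. Uniqueness and base change follow from the uniqueness of $L$. Finally, $R_{0}^{o}$ and $\partial_{x_{i}}B_{F}(0)$ are the multiplications by $f$ and $\frac{\partial F}{\partial x_{i}}(\cdot,0)$ on $G_{0}/\theta G_{0}$.

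$2)$ Choose a deformation $F^{1}(x)$ whose first derivatives at $x=0$ form a basis of $A_{f}$. Then $\chi_{F^{1}}$ is invertible, and we must take $B=B_{F^{1}}\circ\chi_{F^{1}}^{-1}$. Given another deformation $F(y)$, put $F^{2}=F^{1}+F-f$. Lemma \ref{lem:HM} gives $B_{F^{2}}=B\circ\chi_{F^{2}}$, and we set $x=0$.
\end{proof}

\subsection{The linear deformation}\label{sec:lin}

Choose $z_{1},\dots,z_{n}\in\O$ such that the points $z(q)\in\C^{n}$ are distinct and $z-z(q)$ is a system of coordinates at each $q$. We write $\partial_{i}=\partial/\partial z_{i}$, $f_{i}=\partial_{i}f$, $D_{i}=\theta\partial_{i}-f_{i}$ and $[a]=[a\,dz_{1}\wedge\cdots\wedge dz_{n}]$. The {\em linear deformation} is
$$F=f+\sum_{i=1}^{n}x_{i}z_{i}.$$
Its Frobenius type structure is generating. We put $H=H_{F}$, $\LL=\LL_{F}$, $\n=(\x,\theta)$ and
$$Z_{i}=-\theta\nabla_{i},\qquad T=\theta^{2}\nabla_{\theta}-\sum_{i}x_{i}Z_{i}.$$
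The operators $Z_{i}$ preserve each submodule $\n^{j}H$.

\begin{lemma}\label{lem:fourier}
The map $a\mapsto[a]$ is a bijection $\O[[\theta]]\rightarrow H$. Under it, $Z_{i}$, $x_{i}$ and $T$ become $z_{i}$, $D_{i}$ and $\theta^{2}\partial_{\theta}+f$.
\end{lemma}
\begin{proof}
$H$ is the quotient of $\O[[x,\theta]]$ by the images of the commuting operators $D_{i}-x_{i}$. The inverse map is $\sum x^{\nu}a_{\nu}\mapsto\sum D^{\nu}a_{\nu}$. This series converges, since $D_{i}$ raises the order when $z-z(q)$ has weight $1$ and $\theta$ has weight $2$. The formulas follow from the definition of $\nabla$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $r$ be a $\C((\theta))$-linear endomorphism of $G$ with $r\LL\subset\LL+\x^{j+1}G[[x]]$. Then there is $b\in\O[[\theta]]$ such that $r[a]\equiv[ba]$ mod $\theta^{j}G_{0}$ for all $a\in\O[[\theta]]$.
\end{lemma}
\begin{proof}
By (\ref{eq:sat}), $r$ acts on $\LL/\x^{j+1}\LL$. It commutes with the maps $\theta\partial_{x_{i}}:\LL/\x^{j+1}\LL\rightarrow\LL/\x^{j}\LL$. So it induces an endomorphism of $H/\n^{j}H$ which commutes with $\theta$ and the $Z_{i}$. By Lemma \ref{lem:fourier}, this is a cyclic $\O[[\theta]]$-module of finite length, and the endomorphism is the multiplication by some $b$. Now set $x=0$.
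\end{proof}

\section{Comparison of two Frobenius structures with the same jet}

In this section $B$ is the Frobenius structure of an admissible pair, $m\geq2$, and $B'$ is any Frobenius structure such that $B'\equiv B$ mod $(t)^{m+1}$. We keep the notations of section \ref{sec:lin} and put $\chi=\chi_{F}$.

\subsection{The second structure comes from a function}

The module $H$ is $E[[x,\theta]]$ with the connection of $B\circ\chi$. Let $H'$ be the same module with the connection $\nabla'$ of $B'\circ\chi$, and define $Z_{i}'$ and $T'$ as before. The differences $Z_{i}'-Z_{i}$ and $T'-T$ are matrices with entries in $\x^{m}$. Flatness gives
\begin{equation}\label{eq:comm}
[Z_{i}',Z_{j}']=[T',Z_{j}']=0,\qquad [x_{i},Z_{j}']=\theta\delta_{ij},\qquad [T',x_{i}]=\theta x_{i},\qquad [T',\theta]=\theta^{2}.
\end{equation}

\begin{lemma}\label{lem:function}
There are $h\in J^{m}$, with $\partial_{i}h\in J^{m}$ for all $i$, and an isomorphism $H'\simeq H_{F+h}$ which transforms $\nabla_{i}'$ into $\nabla_{i}$. On the summand of index $q$, it transforms $\theta^{2}\nabla_{\theta}'$ into $\theta^{2}\nabla_{\theta}+c_{q}\theta$, for some $c_{q}\in\C$.
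\end{lemma}
\begin{proof}
The joint eigenvalues of the $Z_{i}'$ on $H'/\n^{j}H'$ are those of the $C_{i}(0)$, that is, the points $z(q)$. Letting $z_{i}$ act by $Z_{i}'$ therefore makes $H'$ an $\O[[\theta]]$-module.

This module is free of rank one. Indeed, by Nakayama's lemma $H'/\theta H'=\O[[x]]/I'$ for an ideal $I'$. Modulo $\x^{2}$, this ideal agrees with the ideal $(x_{i}+f_{i})$ which defines $H/\theta H$. By the implicit function theorem, $\O\rightarrow\O[[x]]/I'$ is onto. Each local factor of the target is nonzero and free over $\C[[x]]$, hence of dimension $n$. So the map is bijective. The claim follows, because $H'$ is complete and has no $\theta$-torsion.

Choose a generator. By (\ref{eq:comm}), $x_{i}$ acts as $\theta\partial_{i}-S_{i}$ with $S_{i}\in\O[[\theta]]$. Since the $x_{i}$ commute, $S_{i}=\partial_{i}(f'+\theta S)$ for some $f'\in\O$ and $S\in\O[[\theta]]$. After multiplying the generator by $e^{S}$, we have $x_{i}=\theta\partial_{i}-\partial_{i}f'$.

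Again by (\ref{eq:comm}), $T'=\theta^{2}\partial_{\theta}+\tau$, where $\tau\in\O[[\theta]]$ satisfies $\partial_{i}\tau=\partial_{i}f'$. At each $q$, adjust the constant term of $f'$ and multiply the generator by a unit of $\C[[\theta]]$, so that $\tau=f'+c_{q}\theta$.

Finally, $H'/(\theta,\x^{m})=H/(\theta,\x^{m})=\O/J^{m}$. On this module $x_{i}$ acts both as $-\partial_{i}f'$ and as $-f_{i}$, while $T'=T$ acts both as $f'$ and as $f$. So $h=f'-f$ and its derivatives lie in $J^{m}$. We conclude by applying Lemma \ref{lem:fourier} to $f'$.
\end{proof}

\begin{lemma}\label{lem:coord}
Some $\C[[x]]$-automorphism of $\O[[x]]$, preserving each factor, transforms $F+h$ into a deformation $\tilde{F}$ of $f$ such that $\tilde{F}\equiv F$ mod $\x^{m}$.
\end{lemma}
\begin{proof}
Put $F_{i}=f_{i}+x_{i}$ and $\aa=(J,\x)=(F_{1},\dots,F_{n},\x)$. Consider a function $F+h+h'$ with $h'\in\x^{m}\O[[x]]$ and $h\in\aa^{j}$, where $j\geq\max(m,3)$. Modulo $\x^{j}$ we can write $h=\sum\xi_{i}F_{i}$ with $\xi_{i}\in\aa^{j-1}$. By Taylor's formula, the substitution $z\mapsto z-\xi$ gives a function of the same form with $j$ replaced by $2j-2>j$. The successive substitutions converge. This proves the lemma for $m\geq3$.

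If $m=2$, one preliminary step is needed. Write $h=\sum b_{ij}f_{i}f_{j}$ with $b_{ij}=b_{ji}$. The $f_{j}$ form a basis of $J/J^{2}$ over $A_{f}$, so the condition $\partial_{l}h\in J^{2}$ gives
$$\sum_{i}b_{ij}\,\partial_{i}\partial_{l}f\in J\qquad\mbox{for all }j,l.$$
Put $\xi_{i}=\sum_{j}b_{ij}(F_{j}-2x_{j})\in\aa$. Then $h\equiv\sum\xi_{i}F_{i}$ mod $\x^{2}$. The displayed relation shows that $\partial_{l}\xi_{i}\in\aa$, so that $z\mapsto z-\xi$ is an automorphism. It also shows that $\sum\xi_{i}\xi_{l}\,\partial_{i}\partial_{l}f\in\aa^{3}$. Moreover $h(z-\xi)-h(z)\in\aa^{3}$, because the first derivatives of $h$ lie in $J^{2}$ and the second ones in $J$. This substitution thus brings us to the case $j=3$.
\end{proof}

\subsection{The comparison automorphism}

\begin{proposition}\label{prop:rho}
There are a deformation $\tilde{F}$ of $f$ and a horizontal automorphism $\rho=1+r$ of $G_{0}$ such that $\rho\,\LL(B'\circ\chi)=\LL_{\tilde{F}}$ and
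\begin{equation}\label{eq:star}
rG_{0}\subset\theta G_{0},\qquad r\LL\subset\LL+\theta^{-1}\x^{m}\LL+\x^{m+2}G[[x]].
\end{equation}
\end{proposition}
\begin{proof}
The two lemmas give an isomorphism $H'\simeq H_{\tilde{F}}$, horizontal up to the constants $c_{q}$. Modulo $(\x,\theta^{2})$, the modules $H$ and $H'$ coincide, together with their $\O$-module structures and their operators $\theta^{2}\nabla_{\theta}$. Hence the $\C[\theta]/(\theta^{2})$-linear operator $\theta^{2}\nabla_{\theta}$ of $G_{0,q}/\theta^{2}G_{0,q}$ is conjugate to $\theta^{2}\nabla_{\theta}+c_{q}\theta$. Taking traces gives $c_{q}=0$.

By the description of $H'$ in the proof of Lemma \ref{lem:function}, a horizontal endomorphism of $H'$ is the multiplication by an element of $\O[[\theta]]$ killed by the $\partial_{i}$ and by $\partial_{\theta}$. It is thus constant on each summand. The two perfect horizontal pairings on $H'$, defined by $\theta^{n}g$ and by $K$, differ by such an endomorphism. Rescaling the isomorphism on each summand, we make it an isometry.

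Let $\rho$ be its restriction to $x=0$, and put $\LL'=\LL(B'\circ\chi)$. Then $\rho$ is a horizontal isometry of $G_{0}$, and $\rho\LL'=\LL_{\tilde{F}}$. Let $L$ and $L'$ be the solutions of (\ref{eq:L}) for $B\circ\chi$ and $B'\circ\chi$. Modulo $\x^{m+2}$ we have $L'^{-1}L=1+\theta^{-1}(B'-B)\circ\chi$. Since $2m\geq m+2$, we also have $e^{(F-\tilde{F})/\theta}=1+\theta^{-1}(F-\tilde{F})$ modulo $\x^{m+2}$. Hence, modulo $\x^{m+2}G[[x]]$,
$$\LL\subset\LL'+\theta^{-1}\x^{m+1}\LL',\qquad \LL_{\tilde{F}}\subset\LL+\theta^{-1}\x^{m}\LL.$$
This gives the second inclusion of (\ref{eq:star}) for $\rho$, and so for $\rho-1$.

By Lemma \ref{lem:mult} with $j=1$, $\rho$ acts on $G_{0}/\theta G_{0}$ as an element $b$ of $A_{f}$. Multiplications are self-adjoint and $\rho$ is an isometry, so $b^{2}=1$. After changing the sign of the isomorphism on some summands, $b=1$. This is the first inclusion.
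\end{proof}

\section{Rigidity of the Brieskorn lattice}

In this section there is a single critical point, $z=0$, and $f$ is a polynomial in $z_{1},\dots,z_{n}$ with $f(0)=0$. The maximal ideal of $\O$ is denoted by $\m$.

\subsection{The $V$-filtration}

The connection on $G$ is regular. Let $G^{\alpha}$ be the generalized eigenspace of $\theta\nabla_{\theta}$ for the eigenvalue $\alpha\in\mathbb{Q}$, and let $V^{\alpha}=\prod_{\beta\geq\alpha}G^{\beta}$. The component in $G^{\alpha}$ of an element of $V^{\alpha}$ is its {\em principal part}. Let $P^{\alpha}\subset G^{\alpha}$ be the space of principal parts of $G_{0}\cap V^{\alpha}$, and put $P=\bigoplus_{\alpha}P^{\alpha}$.

If $n\geq2$, we fix an embedded resolution of $f=0$ near the origin which is an isomorphism outside the origin. For each exceptional divisor $Y_{j}$ and each $n$-form $\eta$ we put
$$v_{j}(\eta)=\frac{1+\ord_{Y_{j}}\eta}{\ord_{Y_{j}}f}.$$
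The next statement collects the results of Hodge theory that we use.

\begin{proposition}\label{prop:V}
$1)$ $P$ is a free graded $\C[\theta]$-module of rank $\mu$, with generators in degrees belonging to the open interval $(0,n)$.\\
$2)$ Every element of $P^{\alpha}$ is the principal part of a class $[a]$, $a\in\O[\theta]$, such that $[\O a]\subset V^{\alpha}$ and $[\m a]\subset V^{>\alpha}$.\\
$3)$ Let $n\geq2$ and $0<\beta<1$. An $n$-form $\eta$ satisfies $[\eta]\in V^{\beta}$ if and only if $v_{j}(\eta)\geq\beta$ for all $j$.
\end{proposition}
\begin{proof}
$1)$ The degrees of the generators are the spectral numbers of $f$; see [Va], [Sai1].

$2)$ Let ${\cal M}=\C\{z\}[\theta,\theta^{-1}]$ be the algebraic microlocalization of the direct image of $\C\{z\}$ by the graph of $f$. It has a filtration $V$ by ${\cal D}$-submodules and a Hodge filtration $F_{p}=\theta^{-p}\C\{z\}[\theta]$. The top cohomology of its de Rham complex is the Gauss--Manin system, whose completion is $G$. This complex is bistrict, and the induced filtrations are the $V$-filtration and the shifts of the Brieskorn lattice [JKSY, proof of Proposition 1.4]. So $P^{\alpha}$ is the image of $F_{0}\gr_{V}^{\alpha}{\cal M}$ in the top de Rham cohomology of $\gr_{V}^{\alpha}{\cal M}$.

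Up to a shift, $(\gr_{V}^{\alpha}{\cal M},F)$ is a summand of the filtered module underlying the vanishing cycles of $f$ [Sai3, (2.1.4), (2.2.3)]. It is supported at the origin. Hence it is the direct image of the filtered vector space of its elements killed by $\m$ [Sai2, Lemme 3.2.6]. That space maps isomorphically, with its filtration, onto the top de Rham cohomology. It remains to lift its elements of level $F_{0}$ to $F_{0}\cap V^{\alpha}{\cal M}$.

$3)$ This goes back to [Va]. It also follows from [JKSY, Proposition 1.4], since in degrees at most $1$ the filtration $V$ of $\C\{z\}$ is given by the multiplier ideals of $f$ [BuSa].
\end{proof}

\subsection{Integration along a divisor}

We need an algebraic version of the asymptotic expansions of [Va] which also applies to forms with poles. Let $\ff$ be a function of $N$ variables vanishing at the origin. An {\em arc} for $\ff$ is a local $\C$-homomorphism $\gamma$ from the ring of formal series in these variables to $\kappa[[y]]$, where $\kappa$ is a function field of transcendence degree $N-1$, such that $\gamma(\ff)=y^{e}$ for some $e\geq1$.

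Forms pull back to $\Omega_{\kappa}^{\bullet}((y))\oplus\frac{dy}{y}\wedge\Omega_{\kappa}^{\bullet}((y))$. This includes forms whose denominator is not killed by $\gamma$. Let $v$ be the order in $y$ divided by $e$, and let $w>0$ be the minimum of $v$ on the coordinates. Then
\begin{equation}\label{eq:v}
v(\eta)\geq iw\qquad\mbox{for every $i$-form $\eta$ without poles.}
\end{equation}
For an $N$-form $\eta$ with $v(\eta)>0$, write $\gamma^{*}\eta=\sum_{l>0}y^{l}\frac{dy}{y}\wedge\eta_{l}$ and put
$$I(\eta)=\sum_{l>0}\Gamma(l/e)\,\theta^{l/e}\,[\eta_{l}],\qquad [\eta_{l}]\in H_{\kappa}:=\Omega_{\kappa}^{N-1}/d\Omega_{\kappa}^{N-2}.$$
We extend $I$ by $\C[[\theta]]$-linearity.

\begin{lemma}\label{lem:I}
If $\zeta$ is an $(N-1)$-form with $v(\zeta)>0$, then $I((\theta d-d\ff\wedge)\zeta)=0$. In particular $I$ is defined on the Gauss--Manin system $\GG$ of $\ff$. It sends $\GG^{\alpha}$ into $\theta^{\alpha}H_{\kappa}$.
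\end{lemma}
\begin{proof}
A term $y^{l}\frac{dy}{y}\wedge\sigma$ of $\gamma^{*}\zeta$ contributes an exact form on $\kappa$. A term $y^{l}\sigma$, with $\sigma\in\Omega^{N-1}_{\kappa}$, contributes $(l\theta y^{l}-ey^{l+e})\frac{dy}{y}\wedge\sigma$. This is killed by $I$ because $l\,\Gamma(l/e)=e\,\Gamma(l/e+1)$. The same identity gives $I(\ff\eta)=\theta^{2}\partial_{\theta}I(\eta)$, so that $I$ transforms $\nabla_{\theta}$ into $\partial_{\theta}$.
\end{proof}

A form on $\kappa$ is {\em logarithmic} if it has logarithmic poles along a normal crossing divisor of some smooth projective model. By Deligne [De, Corollaires 3.2.13 and 3.2.14], a nonzero logarithmic form has a nonzero cohomology class on every dense Zariski open set where it is regular. In top degree, it therefore has a nonzero class in $H_{\kappa}$.

\subsection{The rigidity theorem}

\begin{theorem}\label{th:rigid}
Let $m=\max(2,n)$. A horizontal endomorphism $r$ of $G$ which satisfies {\em (\ref{eq:star})} is zero.
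\end{theorem}
\begin{proof}
{\em Step 1: we have $rP\subset\theta^{m-1}P$.} Being horizontal, $r$ preserves each $G^{\alpha}$. By Lemma \ref{lem:mult} there is $b$ such that $r[a]\equiv[ba]$ mod $\theta^{m-1}G_{0}$ for all $a$. Since $rG_{0}\subset\theta G_{0}$, we have $b\in(\m,\theta)$. Take $a$ as in Proposition \ref{prop:V} 2). Then $[ba]\in V^{>\alpha}$. So $r[a]-[ba]$ lies in $\theta^{m-1}G_{0}\cap V^{\alpha}$, and its principal part is the image by $r$ of that of $[a]$. This proves the claim.

If $n=1$, then $P$ is generated in degrees $<1$ and $\theta P$ lives in degrees $>1$, so $r=0$. From now on $m=n\geq2$, and we assume that $r\neq0$.

\medskip
{\em Step 2: the kernel of $r$.} Let $\bar{G}$, $\bar{G}_{0}$, $\bar{P}$ be the objects attached to $-f$. They are deduced from those of $f$ by $\theta\mapsto-\theta$. The Gauss--Manin system of
$$\ff(z,z')=f(z)-f(z')$$
is $\GG=G\otimes\bar{G}$. For a linear form $\ell$, put $\xi=\ell(z)-\ell(z')$, and let $t$ be a single parameter. The pairing $K$ gives a horizontal identification $\End(G)=\GG$, under which
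$$\End(\LL_{f+t\ell})=\theta^{-n}\LL_{\ff+t\xi},\qquad \End_{\C[\theta]}(P)=\theta^{-n}P\otimes_{\C[\theta]}\bar{P}.$$
For the second equality, lift a homogeneous basis of $P$ to $G_{0}$ and take the dual basis of $\bar{G}_{0}$.

Put $s=\theta r\in\GG^{1}$. By Step 1, $s\in P\otimes\bar{P}$. All degrees in $P$ and $\bar{P}$ are positive, so
\begin{equation}\label{eq:s}
0\neq s\in\bigoplus_{0<\beta<1}P^{\beta}\otimes_{\C}\bar{P}^{1-\beta}.
\end{equation}
By (\ref{eq:star}), $\theta r$ preserves $\LL$ modulo $\x^{n+2}$. Restricting to a line, we get for every $\ell$
\begin{equation}\label{eq:tangent}
\theta^{n}s\in\LL_{\ff+t\xi}+t^{n+2}\GG[[t]].
\end{equation}

\medskip
{\em Step 3: an arc which detects $s$.} Take $e$ sufficiently divisible. Normalize the cover $y^{e}=f$ of the resolution, and complete it at the generic point of a divisor above $Y_{j}$. There $y$ is a uniformizer. After a choice of coefficient field, we obtain an arc for $f$ with values in $\kappa_{j}[[y]]$. Its function $v$ on $n$-forms is $v_{j}$.

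Let $\eta$ be a polynomial form with $[\eta]\in V^{\beta}$, where $\beta<1$. By Proposition \ref{prop:V} 3), $y^{-e\beta}\eta$ has at most logarithmic poles above the exceptional divisors. The same is true above the strict transform of $f=0$, because $\beta<1$. So its residue $\eta_{e\beta}$ is a logarithmic form on $\kappa_{j}$. By the same proposition, these residues define an injection
$$P^{\beta}\hookrightarrow\bigoplus_{j}\Omega^{n-1}_{\kappa_{j}},$$
and likewise for $\bar{P}^{\beta}$. By (\ref{eq:s}) we can therefore choose $j$ and $j'$ such that the image $(s_{\beta})$ of $s$ in $\bigoplus_{\beta}\Omega_{\kappa_{j}}^{n-1}\otimes_{\C}\Omega_{\kappa_{j'}}^{n-1}$ is not zero.

Let $\kappa_{0}$ be the field of fractions of $\kappa_{j}\otimes_{\C}\kappa_{j'}$. Let $\kappa=\kappa_{0}(p,p')$ be the function field of the curve $p^{e}-p'^{e}=1$, and put $\lambda=p'/p$. On the variables $z$ we use the arc of index $j$, with $y$ replaced by $py$. On the variables $z'$ we use the arc of index $j'$, with $y$ replaced by $p'y$. This defines an arc for $\ff$, to which $v$, $w$ and $I$ will now refer. For two $n$-forms $\eta(z)$ and $\eta'(z')$ we have
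\begin{equation}\label{eq:prod}
(\eta\wedge\eta')_{l}=\pm\,p^{l}\sum_{i+i'=l}\lambda^{i'}\,\frac{d\lambda}{\lambda}\wedge\eta_{i}\wedge\eta'_{i'}.
\end{equation}

By (\ref{eq:s}), $s$ is the principal part of a class $[\pi]$, where $\pi$ is a sum of products $\eta\wedge\eta'$ of polynomial forms with $[\eta]\in V^{\beta}$ and $[\eta']\in V^{1-\beta}$. Then $v(\pi)\geq1$ and
$$\pi_{e}=\pm\sum_{0<\beta<1}\frac{\lambda^{e(1-\beta)}}{1-\lambda^{e}}\,\frac{d\lambda}{\lambda}\wedge s_{\beta}.$$
This is a nonzero logarithmic form. By Lemma \ref{lem:I} and Deligne's theorem,
\begin{equation}\label{eq:nonzero}
v(\pi)=1,\qquad I(s)=\theta\,[\pi_{e}]\neq0.
\end{equation}
Let $w_{1}$ and $w_{2}$ be the minima of $v$ on the $z_{i}$ and on the $z_{i}'$, so that $w=\min(w_{1},w_{2})$. Choose $\ell$ generic. Then $v(\ell(z))=w_{1}$ and $v(\ell(z'))=w_{2}$. Since $\lambda$ is transcendental over $\kappa_{0}$, the leading terms cannot cancel, and $v(\xi)=w$.

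\medskip
{\em Step 4: the case $n\geq3$.} By (\ref{eq:tangent}) there is $\sigma\in\LL_{\ff+t\xi}$ congruent to $\theta^{n}s$ modulo $t^{n+2}$. By (\ref{eq:sat}),
$$\theta\partial_{t}\sigma\in t^{n+1}\LL_{\ff+t\xi}.$$
Complete $\xi$ to linear coordinates $(\xi,\xi_{2},\dots,\xi_{2n})$, with volume form $\varpi$. Let $D_{1},\dots,D_{2n}$ be the corresponding operators for $\ff$. By Lemma \ref{lem:fourier} and base change,
$$H_{\ff+t\xi}=\C[[z,z',\theta]]\Big/\sum_{i\geq2}{\rm Im}\,D_{i},$$
where $t$ acts as $D_{1}$ and $-\theta\nabla_{t}$ acts as $\xi$. So $\sigma$ is represented by a series $a$ such that
$$[a\varpi]=\theta^{n}s,\qquad \xi a=D_{1}^{n+1}b+\sum_{i\geq2}D_{i}a_{i}$$
for some $b,a_{i}\in\C[[z,z',\theta]]$.

Divide the last relation by $\xi$. The $D_{i}$ with $i\geq2$ commute with $\xi$, and $\xi^{-l}D_{1}=D_{1}\xi^{-l}+l\theta\,\xi^{-l-1}$. We obtain
$$a\varpi=(n+1)!\;\theta^{n+1}\,\xi^{-n-2}\,b\varpi+(\theta d-d\ff\wedge)\zeta,\qquad \zeta\in\xi^{-n-1}\Omega^{2n-1}[[\theta]].$$
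By (\ref{eq:v}) and $v(\xi)=w$, the coefficients of the powers of $\theta$ in $\xi^{-n-2}b\varpi$ and in $\zeta$ all satisfy
$$v\geq(n-2)w>0.$$
Lemma \ref{lem:I} applies, and shows that $I(\theta^{n}s)$ only involves powers of $\theta$ greater than $n+1$. This contradicts (\ref{eq:nonzero}).

\medskip
{\em Step 5: the case $n=2$.} Here the inclusion $rG_{0}\subset\theta G_{0}$ says that $s\in\GG_{0}=G_{0}\otimes\bar{G}_{0}$. Using bases which lift homogeneous bases of $P$ and $\bar{P}$, we see that $s-[\pi]$ is a sum of elements of
$$(G_{0}\cap V^{\alpha})\otimes(\bar{G}_{0}\cap V^{\alpha'}),\qquad \alpha,\alpha'>0,\quad\alpha+\alpha'>1.$$
By Proposition \ref{prop:V} 3), such an element is represented modulo $\theta$ by a form with $v\geq\min(\alpha,1)+\min(\alpha',1)>1$. Hence $s=[\pi'+\theta\pi'']$ with $\pi'\in\Omega^{4}$, $\pi''\in\Omega^{4}[[\theta]]$ and $v(\pi')=1$.

Expand the factor $e^{t\xi/\theta}$ in $\theta^{2}s=[e^{-t\xi/\theta}\cdot\theta^{2}e^{t\xi/\theta}(\pi'+\theta\pi'')]$. Modulo $\LL_{\ff+t\xi}+t^{4}\GG[[t]]$, only the term $t^{3}[\xi^{3}\pi']/6\theta$ remains. So (\ref{eq:tangent}) and (\ref{eq:sat}) give $[\xi^{3}\pi']\in\theta\GG_{0}$, that is,
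$$\xi^{3}\pi'=d\ff\wedge\zeta$$
for a $3$-form $\zeta$ without poles.

The left hand side has $v=1+3w$. The right hand side is a combination, with coefficients in $\C[[z,z']]$, of the forms
$$df(z)\wedge dz_{i}\wedge dz_{1}'\wedge dz_{2}',\qquad dz_{1}\wedge dz_{2}\wedge df(z')\wedge dz_{i}'.$$
These have $v\geq1+w_{1}+2w_{2}$ and $v\geq1+2w_{1}+w_{2}$ respectively. It follows that $w_{1}=w_{2}=w$.

Now compare the coefficients of $y^{e(1+3w)}$. By (\ref{eq:prod}) they are, up to a common factor, polynomials in $\lambda$ over $\kappa_{0}$. On the right, only $\lambda^{2ew}$ and $\lambda^{e(1+w)}$ occur. On the left we have a nonzero polynomial divisible by $(c-c'\lambda^{ew})^{3}$, where $c,c'\in\kappa_{0}^{*}$ come from the leading coefficients of $\ell(z)$ and $\ell(z')$. But a nonzero polynomial with at most two terms has no multiple root other than $0$. This is the required contradiction.
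\end{proof}

\section{Twists of the canonical Frobenius structure}

\subsection{Twisting by an isometry}

Let $(E,\omega)$ be the canonical pair of a Laurent polynomial and $B$ its Frobenius structure. Let $\rho$ be a horizontal isometry of $G_{0}$ such that $\rho\omega$ generates $G_{0}/\theta G_{0}$. Then $(\rho E,\rho\omega)$ is admissible. Transporting its Frobenius structure to $E$, we get a Frobenius structure $B_{\rho}$ with the same $R_{0}^{o}$, $R_{\infty}$, $g$ and $\omega$. It is obtained by replacing $\LL_{F}$ with $\rho^{-1}\LL_{F}$ in Proposition \ref{prop:B}. Its algebra of multiplication operators at the origin is $\rho^{-1}A_{f}\rho$ mod $\theta$. This is a case of Givental's group action [Gi].

\begin{example}\label{ex:quadric}{\em
Let $f=u_{1}+u_{1}^{-1}+u_{2}+u_{2}^{-1}$. Its subdiagram Laurent polynomials are the constants, so every $B_{\rho}$ induces the Frobenius type structure of the maximal subdiagram deformation. The Morse points $\pm(1,-1)$ have the same critical value and the same Hessian. We may take for $\rho$ a small rotation of the two corresponding summands of $G_{0}$. This changes the norms of the components of $\omega$, which are the norms of the idempotents. Thus the initial conditions of [D] do not determine the Frobenius structure, even up to isomorphism.}
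\end{example}

\subsection{Twists with a prescribed jet}

We use here the convergence of $B$, which comes from [DoSa] (see section \ref{sec:local}). The iterated commutators in the next proof are related to the description in [DSV] of Givental's action on a Frobenius algebra.

\begin{proposition}\label{prop:exn}
Let $n\geq2$ and $f=\sum_{i=1}^{n}(u_{i}+u_{i}^{-1})^{2n+1}$. There are infinitely many distinct holomorphic twists $B_{\rho}$ whose potentials have the same $(n+1)$-jet as that of $B$.
\end{proposition}
\begin{proof}
The only monomials of $f$ on the boundary of its Newton polyhedron are the $u_{i}^{\pm(2n+1)}$, so $f$ is convenient and nondegenerate. Put $z_{i}=u_{i}+u_{i}^{-1}$ and $dz=dz_{1}\wedge\cdots\wedge dz_{n}$, and let $e_{0}=[dz]$, $e_{1}=[z_{1}dz]$. These classes lie in $E[\theta]$. Euler's identity for $\sum z_{i}^{2n+1}$ gives
$$\theta\nabla_{\theta}e_{0}=\frac{n}{2n+1}\,e_{0},\qquad \theta\nabla_{\theta}e_{1}=\frac{n+1}{2n+1}\,e_{1}.$$
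Each $K(e_{i},e_{j})$ is then homogeneous of degree $<n$ in $\theta$, and so is zero. Define
$$r(a)=\theta^{-1}\big(K(a,e_{0})\,e_{1}+(-1)^{n}K(a,e_{1})\,e_{0}\big).$$
This endomorphism is horizontal, since the two eigenvalues add up to $1$. It satisfies $r^{2}=0$, and $K(ra,b)+K(a,rb)=0$ because $K(a,b)=\theta^{n}g(a(\theta),b(-\theta))$. So $\rho=1+\lambda r$ is a horizontal isometry for all $\lambda\in\C$. Moreover $r=\theta^{n-1}r_{0}+O(\theta^{n})$ is a polynomial in $\theta$.

The solution $L(t,\theta)$ of (\ref{eq:L}) for $B$ is holomorphic for $t$ small and $\theta\neq0$. On the circle $|\theta|=1$, the matrix $\rho^{-1}L\rho$ is close to the identity. Its Birkhoff factorization is therefore holomorphic in $t$, and $B_{\rho}$ is holomorphic.

Give weight $1$ to $t$ and to $\theta$. Identify $t\in E\simeq A_{f}$ with the multiplication by $t$. Then $L=e^{-t/\theta}$ up to terms of positive weight. Up to terms of weight at least $n$, we get
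$$\rho^{-1}L=L\cdot\big(1-\lambda\,\theta^{n-1}e^{\ad(t)/\theta}r_{0}\big).$$
The Birkhoff factorization of the second factor can be performed by induction on the weight. The coefficient of $\theta^{-1}$ shows that the Frobenius type structure defined by $\rho^{-1}\LL(B)$ is
$$B(t)+\lambda Q(t)+O(t^{n+1}),\qquad Q(t)=\frac{1}{n!}\ad(t)^{n}r_{0}.$$
Composing with the inverse of its primitive map, we find
$$B_{\rho}(t)=B(t)+\lambda\big(Q(t)-(Q(t)\omega)\circ\big)+O(t^{n+1}),$$
where $\circ$ is the product at the origin. So the $(n+1)$-jet of the potential does not depend on $\lambda$.

The $B_{\rho}$ are distinct as soon as $Q(t)$ is not a multiplication operator for some $t$. It is enough to check that $\ad(z_{1})^{n+1}r_{0}\neq0$. As an element of $E\otimes E$, this operator is
$$(z_{1}-z_{1}')^{n+1}\big(z_{1}+(-1)^{n}z_{1}'\big)\,dz\otimes dz'.$$
At the critical point $(\sqrt{-1},\dots,\sqrt{-1})$ the $z_{i}$ are coordinates, and the local algebra is $\C[z]/(z_{1}^{2n},\dots,z_{n}^{2n})$. The coefficient of $z_{1}^{n+1}z_{1}'$ is $(-1)^{n}-(n+1)\neq0$, and $n+1<2n$.
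\end{proof}

\begin{proposition}\label{prop:ex1}
Let $n=1$ and $f=(u-1)^{3}/u$. There are infinitely many distinct holomorphic twists $B_{\rho}$ whose potentials have the same $3$-jet as that of $B$.
\end{proposition}
\begin{proof}
Near $u=1$ we have $f=z^{3}$ for a local coordinate $z$. There is one other critical point; it is a Morse point, with a nonzero critical value. For $\lambda\in\C^{*}$, let $\rho$ multiply $[dz]$ by $\lambda$ and $[z\,dz]$ by $\lambda^{-1}$, and be the identity on the other summand of $G_{0}$. This is a horizontal isometry. Modulo $\theta$ we have $\rho^{-1}z\rho=\lambda^{2}z$, so $\rho$ normalizes $A_{f}$. Hence the $3$-jet is unchanged.

Compute $B_{\rho}$ with the deformation equal to $z^{3}+x_{1}+x_{2}z$ at the first point and to $f+x_{3}$ at the second. Let $t_{2}$ be the coefficient of $z$ in $t\in A_{f}$. Then $x_{2}=\lambda^{-2}t_{2}+O(t^{2})$. The discriminant of the characteristic polynomial of $R_{0}$ is $x_{2}^{3}$ times a unit of $\C[[x]]$ independent of $\lambda$. Its leading term is thus a fixed nonzero multiple of $\lambda^{-6}t_{2}^{3}$, and $B_{\rho}$ determines $\lambda^{6}$.

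For the convergence, let $X(t_{2})$ be the restriction of $B_{\rho}$ to the $t_{2}$-axis. It is generating, since $z$ and $f$ generate $A_{f}$. The determinant $\Delta=\det(\omega,R_{0}\omega,R_{0}^{2}\omega)$ is a polynomial in $X$. It equals $x_{2}$ times a unit, so it has a simple zero at $t_{2}=0$. The derivative $\dot{X}$ commutes with $R_{0}$ and sends $\omega$ to the constant vector $z\omega$. Cramer's rule then gives $\Delta(X)\dot{X}=Q(X)$, with $Q$ polynomial and $Q(0)=0$. Thus $W=X/t_{2}$ satisfies
$$t_{2}\dot{W}=\frac{Q(t_{2}W)}{\Delta(t_{2}W)}-W,$$
whose right hand side is holomorphic near $(0,W(0))$. Formal solutions of such a Briot--Bouquet system converge. By [HeMa, Theorem 4.5], $X$ is induced by a holomorphic Frobenius structure, which is $B_{\rho}$ by Corollary \ref{cor:HM}.
\end{proof}

\section{Application: the canonical Frobenius manifold}

\subsection{The local structure}\label{sec:local}

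Let $f$ be convenient and nondegenerate. We define $M_{f}$ to be the Frobenius structure $B$ which Proposition \ref{prop:B} attaches to the canonical pair.

If $B_{F}=B\circ\psi$, applying both sides to $\omega$ gives $\psi=\chi_{F}$. So Theorem 1 $1)$ follows from Proposition \ref{prop:B}, and $2)$ follows from Corollary \ref{cor:HM}.

For a universal unfolding $F$, Douai and Sabbah construct a holomorphic family of Brieskorn lattices whose completion in $(x,\theta)$ is $H_{F}$. They extend the canonical solution of the Birkhoff problem to this family [DoSa]. By the uniqueness in Proposition \ref{prop:B} 1), their Frobenius type structure has Taylor series $B_{F}$. Hence $B=B_{F}\circ\chi_{F}^{-1}$ converges, and it is their Frobenius structure.

For the same reason, the Frobenius type structure attached in [D] to a subdiagram deformation $F$ is $B_{F}$. When $F$ is injective and surjective in the sense of [D], the Frobenius structure constructed there induces $B_{F}$. By $2)$, it is $M_{f}$. Theorem 1 is proved.

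\subsection{Finite determinacy}

\begin{theorem}\label{th:det}
Let $f\in\O$ be as in section 2.1, with critical points of corank at most $c$. The Frobenius structure of any admissible pair is $\max(4,c+2)$-determined.
\end{theorem}
\begin{proof}
We may assume that $1\leq c\leq n$. Put $m=\max(2,c)$. By the splitting lemma and the finite determinacy of isolated singularities, we can choose the $z_{i}$ of section \ref{sec:lin} with the following property. At each $q$, in the coordinates $z-z(q)$, the function $f-f(q)$ is the sum of a polynomial $f^{q}$ in the first $c$ coordinates and of the squares of the others.

Let $B'$ be a Frobenius structure with $B'\equiv B$ mod $(t)^{m+1}$. Let $\tilde{F}$ and $r$ be given by Proposition \ref{prop:rho}. We claim that $r=0$.

Apply Lemma \ref{lem:mult} to $\theta r$, with $j=m+1$. It shows that for $q\neq q'$ the corresponding block of $r$ maps $G_{0,q}$ into $\theta^{m}G_{0,q'}$. This block is horizontal. If $f(q)\neq f(q')$ it vanishes, because the exponential factors are different. If $f(q)=f(q')$, it induces a graded map $P_{q}\rightarrow\theta^{m}P_{q'}$ on principal parts. By Proposition \ref{prop:V} 1), both $P_{q}$ and $P_{q'}$ have their generators in degrees belonging to the open interval $(\frac{n-c}{2},\frac{n+c}{2})$. Its length is at most $m$, so the block vanishes again.

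Now consider the diagonal block of index $q$, and set $x_{c+1}=\dots=x_{n}=0$. Up to a tensor factor of rank one, the summand of index $q$ of $\LL$ becomes the lattice of the linear deformation of $f^{q}$. The block of $r$ satisfies (\ref{eq:star}) for this function of $c$ variables. By Theorem \ref{th:rigid} it is zero. The claim is proved.

Thus $\LL(B'\circ\chi)=\LL_{\tilde{F}}$, and Proposition \ref{prop:B} gives $B'\circ\chi=B_{\tilde{F}}=B\circ\chi_{\tilde{F}}$. Applying this to $\omega$, we get $\chi_{\tilde{F}}=\chi$. So $B'\circ\chi=B\circ\chi=B_{F}$, which is generating. By Corollary \ref{cor:HM}, $B'=B$.
\end{proof}

\noindent This contains Theorem 2 $1)$. For $2)$, it remains to see that the twists of Propositions \ref{prop:exn} and \ref{prop:ex1} fall into infinitely many isomorphism classes.

An isomorphism between two of these germs is linear in the flat coordinates. It is therefore an automorphism of the algebra $A_{f}\simeq E$ which commutes with $R_{\infty}$. It preserves the sum of the eigenspaces for the two smallest eigenvalues. By [D, proof of Proposition 3.6.2], this sum is the corresponding step of the Newton filtration. It is spanned by $1$ and the $u_{i}^{\pm1}$ in the first example, and by $1$ and $u$ in the second.

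In both cases these functions generate $A_{f}$. They are linearly independent on the critical set, which is $\{\pm1,\pm\sqrt{-1}\}^{n}$ in the first example and $\{1,-1/2\}$ in the second. So the automorphism is determined by the permutation which it induces on the critical points. Each isomorphism class thus contains only finitely many of the twists. Theorem 2 is proved.

\subsection{Extension along the subdiagram deformations}

Let $F=f+\sum_{i\leq\nu}x_{i}g_{i}$ be as in Theorem 3, and put $F_{a}=F(\cdot,a)$. We use three results of [D], none of which requires a generation condition.\\

$\bullet$ The graded space of $A_{F_{a}}$ for the Newton filtration does not depend on $a$ (proof of Theorem 3.2.1).\\

$\bullet$ The Brieskorn lattice of $F$ has a basis over $\C[x,\theta]$ which defines a polynomial Frobenius type structure. Its first vector is $[du/u]$, and it restricts at each $a$ to the canonical solution of the Birkhoff problem for $F_{a}$ (Theorem 3.3.1 and Proposition 4.1.1).\\

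$\bullet$ The primitive map is $(\chi,0)$, where $\chi$ is a polynomial automorphism of $\C^{\nu}$ (Lemma 5.3.2 1) and Proposition 3.5.1).\\

By the first result, we can complete $g_{1},\dots,g_{\nu}$ by Laurent polynomials $g_{\nu+1},\dots,g_{\mu}$ so as to obtain a basis of $A_{F_{a}}$ for every $a$. Put
$$F^{1}=F+\sum_{j>\nu}y_{j}g_{j}.$$
Its Brieskorn lattice, formed with $\Omega^{\bullet}(U)[x][[y,\theta]]$, is free over $\C[x][[y,\theta]]$. Indeed, modulo $(y,\theta)$ the complex is a Koszul complex whose only cohomology is free over $\C[x]$.

The factorization in the proof of Proposition \ref{prop:B} works over any $\C$-algebra of constants. Apply it in the variables $y$, over $\C[x]$. It extends the basis of [D], in a unique way, to a basis in which the matrices of the $\theta\nabla_{y_{j}}$ do not depend on $\theta$.

By uniqueness, the expansion of this basis at $(a,0)$ is the basis which Proposition \ref{prop:B} attaches to the canonical pair of $F_{a}$ and to its deformation $F^{1}(\cdot,a+x,y)$. Hence $B_{F^{1}}$ has its entries in $\C[x][[y]]$, and its expansion at $(a,0)$ gives the Frobenius type structure of that deformation.

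The primitive map $\chi_{F^{1}}$ also has its entries in $\C[x][[y]]$. It restricts to $(\chi,0)$ on $y=0$, and its differential is invertible at every point $(a,0)$. It is therefore an automorphism of the formal neighbourhood of the affine space $\C^{\nu}\times\{0\}$. So $B=B_{F^{1}}\circ\chi_{F^{1}}^{-1}$ has its entries in $\C[t_{1},\dots,t_{\nu}][[t_{\nu+1},\dots,t_{\mu}]]$, and the potential belongs to the same ring.

The Taylor expansion of this Frobenius structure at $(\chi(a),0)$ is $M_{F_{a}}$, which converges by Theorem 1. The series thus converges near every point of $\C^{\nu}\times\{0\}$. Theorem 3 is proved.

\begin{thebibliography}{HLSW}

\bibitem[Ba]{Ba} S. Barannikov, {\em Quantum periods I. Semi-infinite variations of Hodge structures}, Internat. Math. Res. Notices (2001), no. 23, 1243--1264.

\bibitem[BuSa]{BuSa} N. Budur, M. Saito, {\em Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. 14 (2005), 269--282.

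\bibitem[Co]{Co} G. Cotti, {\em Degenerate Riemann--Hilbert--Birkhoff problems, semisimplicity, and convergence of WDVV-potentials}, arXiv:2011.04498.

\bibitem[De]{De} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[D]{D} A. Douai, {\em A canonical Frobenius structure}, arXiv:0709.0186.

\bibitem[DoSa]{DoSa} A. Douai, C. Sabbah, {\em Gauss--Manin systems, Brieskorn lattices and Frobenius structures (I)}, Ann. Inst. Fourier 53 (2003), 1055--1116.

\bibitem[DSV]{DSV} V. Dotsenko, S. Shadrin, B. Vallette, {\em Givental group action on topological field theories and homotopy Batalin--Vilkovisky algebras}, Adv. Math. 236 (2013), 224--256.

\bibitem[Du]{Du} B. Dubrovin, {\em Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[Gi]{Gi} A. Givental, {\em Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects of Math. E36, Vieweg, 2004.

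\bibitem[HLSW]{HLSW} W. He, S. Li, Y. Shen, R. Webb, {\em Landau--Ginzburg mirror symmetry conjecture}, J. Eur. Math. Soc. 24 (2022), 2915--2978.

\bibitem[HeMa]{HeMa} C. Hertling, Yu. Manin, {\em Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, in: Frobenius manifolds, Aspects of Math. E36, Vieweg, 2004.

\bibitem[JKSY]{JKSY} S.-J. Jung, I.-K. Kim, M. Saito, Y. Yoon, {\em Hodge ideals and spectrum of isolated hypersurface singularities}, arXiv:1904.02453.

\bibitem[LLS]{LLS} C. Li, S. Li, K. Saito, {\em Primitive forms via polyvector fields}, arXiv:1311.1659.

\bibitem[Sab]{Sab} C. Sabbah, {\em Universal unfoldings of Laurent polynomials and $tt^{*}$ structures}, arXiv:0802.1259.

\bibitem[SaK]{SaK} K. Saito, {\em The higher residue pairings $K_{F}^{(k)}$ for a family of hypersurface singular points}, Proc. Sympos. Pure Math. 40, Part 2 (1983), 441--463.

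\bibitem[Sai1]{Sai1} M. Saito, {\em On the structure of Brieskorn lattice}, Ann. Inst. Fourier 39 (1989), 27--72.

\bibitem[Sai2]{Sai2} M. Saito, {\em Modules de Hodge polarisables}, Publ. RIMS 24 (1988), 849--995.

\bibitem[Sai3]{Sai3} M. Saito, {\em On microlocal $b$-function}, Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem[Va]{Va} A. N. Varchenko, {\em Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. 18 (1982), 469--512.

\end{thebibliography}

\end{document}
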